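# Measuring the mass in hyperbolic encounters of black holes: breaking the degeneracy in parameter estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference with a numerical-relativity surrogate has shown that the total mass, impact parameter and distance of a close hyperbolic encounter are strongly degenerate, leaving two well-measured combinations $\lambda_1$ and $\lambda_2$. We show analytically how this degeneracy is broken. First, for any mass ratio and spins, the periastron advance fixes the mass from one detector and any frequency band. The fractional resolution scales as $1/(\rho v^2)$, with $\rho$ the signal-to-noise ratio and $v$ the periastron speed, and this scaling is optimal. Second, for face-on sources with aligned spins, the Fourier phase through second post-Newtonian order depends on no intrinsic parameter except the total energy $E$. This gives a mass measurement that needs no model of the orbit. For the known high-frequency spectrum and power-law noise, its error lies between $\sqrt2$ and $\sqrt3$ times $\lambda_2/(2\pi\rho)$. The two effects supply two new optimal parameters, which complete $\lambda_1$ and $\lambda_2$ to an invertible set. Our results are post-Newtonian and have not been tested against numerical relativity.

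## I. Introduction

Black holes in dense environments can scatter off each other and emit a short burst of gravitational waves (GWs). These close hyperbolic encounters (CHEs) have been searched for in LIGO-Virgo data [1,2] and are a target for third-generation detectors. The astrophysical value of a detection will depend on whether the source can be weighed.

Fontbuté *et al.* [3] addressed this question with a numerical-relativity (NR) surrogate for equal masses and fixed energy. Even at a signal-to-noise ratio (SNR) near 50, they could not separate the total mass $M$, the impact parameter $\hat b=b/M$ and the distance $d_L$. They traced this to the high-frequency Newtonian strain

$$\tilde h_c=\lambda_1\sqrt f\,e^{-\lambda_2f},\tag{1}$$

and showed that $\lambda_1$ and $\lambda_2$ are much better recovered.

Loutrel had found related degeneracies in a Fisher analysis of Newtonian bursts [4], and Ref. [5] anticipated that higher post-Newtonian (PN) orders would lift them. Numerical studies support this in particular cases. Bursts with extreme mass ratio were studied in Ref. [6]. More recently, Henshaw *et al.* [7] recovered the mass of a face-on, strong-field scattering event with an effective-one-body model, which has since been applied to catalog events [8]. Such results are obtained source by source and rely on the waveform model. To our knowledge, there is no general result on whether the mass of a CHE is determined by its signal, or on the accuracy that can be guaranteed.

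In this paper we obtain two such results. Equation (11) bounds the mass difference between any two encounters with similar signals, and its scaling with SNR and velocity is sharp. Equations (16) and (18) give the error of a mass measurement that is independent of the orbital model and decoupled from the degeneracies of Ref. [3].

The second result uses the $f\ln f$ phase of GW tails [9]. The idea of measuring a mass with this phase is due to Blanchet and Sathyaprakash [10], who applied it to inspirals, where it must be separated from the chirp. Our observation is that a CHE has no chirp at this order. The symmetry argument is of the type behind Watson's theorem [11]. Related arguments have been used for tail factors [12] and for the time-even and time-odd parts of bremsstrahlung [13].

Sec. II derives the structure of the waveforms, and Sec. III the two mass measurements. Sec. IV introduces the new optimal parameters and revisits the injections of Ref. [3].

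## II. PN waveforms

### A. Setting

We set $G=c=1$ and use detector-frame masses. The symmetric mass ratio is $\eta$, and $E$ is the ADM energy. Our conventions are $\tilde h=\int h\,e^{i\omega t}dt$, $\omega=2\pi f$, and

$$(h|h')=4\,\mathrm{Re}\int_{f_1}^{f_2}\frac{\tilde h\,\tilde h'^*}{S_n}\,df,\qquad \rho=\|h\|.\tag{2}$$

The band $0<f_1<f_2$ is arbitrary. The noise is stationary and Gaussian, with a positive continuous power spectral density (PSD) $S_n$.

In units of the semimajor axis $a$, the Newtonian orbit is

$$t-t_0=T(e\sinh\xi-\xi),\qquad r=e\cosh\xi-1,$$
$$\zeta\equiv x-iy=re^{-i\Phi}=e-\cosh\xi-is\sinh\xi,\tag{3}$$

where $s=\sqrt{e^2-1}$ and $T=\sqrt{a^3/M}$. We write $\bar\zeta=x+iy$, also for complex $\xi$, and define

$$\hat L=s\sqrt{a/M},\qquad \nu=\omega T,\qquad \tau=T(s-\arctan s)=\frac{\lambda_2}{2\pi}.\tag{4}$$

Here $\hat L$ is the dimensionless angular momentum. The PN limit is $v\to0$ at fixed $T$, $e$ and band, so that $M\omega=O(v^3)$. Waveform remainders are quoted relative to the leading signal.

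### B. Periastron advance

At leading order, a detector records

$$h_0=\ddot P,\qquad P=A\zeta^2+A^*\bar\zeta^2+Br^2,\tag{5}$$

with $A$ complex and $B$ real. The response to a transverse traceless wave makes $P$ a difference of two squares of linear forms in $(x,y)$. Its eigenvalues $B\pm2|A|$ therefore cannot have the same sign, and $|B|\le2|A|$. Thus $A\neq0$ unless the detector is blind to the quadrupole. We write $\mu=(T,e,t_0,A,B)$.

We need two published facts about the corrections.

1. At 1PN order the time equation in (3) keeps its form, and we take it to define $T$ and $e$. The radius and polar angle keep their forms, with $a$ and $e$ shifted by relative amounts $O(v^2)$. The angle is also multiplied by $1+k$, where $k=3/\hat L^2$ [14].
2. Through relative order $v^2$, the waveform consists of time derivatives of multipole moments that are polynomials in the position, the velocity and $1/r$. Black-hole spins enter only through a term linear in the position, and can be taken as constant [15,16].

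Every correction is then rational in $e^\xi$, except the one due to $k$. Hence

$$h=h_0+h_R+k\,h_\Phi+O(v^3),\qquad h_\Phi=\frac{d^2}{dt^2}(\Phi W),\tag{6}$$

where $W=-2i(A\zeta^2-A^*\bar\zeta^2)$. The term $h_R=O(v)$ is bounded in time. It is a linear combination of the functions $e^{m\xi}/r^{N_0}$ with $|m|\le N_0$, for a fixed integer $N_0$.

### C. Tails

We now take spins along the orbital axis $z$, and put the periastron at $t=0$. The wave emitted in the direction $\mathbf n$ is [15]

$$h_{ij}=\frac4{d_L}\sum_{\ell\ge2}\frac1{\ell!}\Big[n_{L-2}U_{ijL-2}-\frac{2\ell}{\ell+1}n_{aL-2}\,\epsilon_{ab(i}V_{j)bL-2}\Big]^{\rm TT}.\tag{7}$$

Up to $O(v^5)$, the motion is reversible and the source moments $I_L$, $J_L$ are instantaneous. To the same accuracy [9,15],

$$\tilde U_L=(-i\omega)^\ell\tilde I_L\,\big[1+\pi E\omega+2iE\omega\ln(\omega/\omega_\ell)\big].\tag{8}$$

The same relation holds between $V_L$ and $J_L$, with other constants $\omega_\ell$.

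Let $R=\mathrm{diag}(1,-1,-1)$. At periastron, the position, velocity and spins are invariant under time reversal combined with the rotation $R$. The whole solution is then invariant, so

$$I_L(-t)=R\,I_L(t),\qquad J_L(-t)=-R\,J_L(t),$$

with $R$ acting on each index. In the frequency domain, time reversal is complex conjugation. With $\Sigma=-R=\mathrm{diag}(-1,1,1)$ we obtain

$$[(-i\omega)^\ell\tilde I_L]^*=\Sigma\,(-i\omega)^\ell\tilde I_L,\qquad [(-i\omega)^\ell\tilde J_L]^*=-\Sigma\,(-i\omega)^\ell\tilde J_L .$$

These are the transformation laws of a tensor and a pseudotensor under the reflection $\Sigma$. Let $H_{ij}$ be the transform of (7) with the bracket in (8) omitted. It follows that

$$H_{ij}(\omega,\mathbf n)^*=\Sigma_{ia}\Sigma_{jb}H_{ab}(\omega,\Sigma\mathbf n).$$

We call $n_x=0$ the *mirror plane*. It contains the face-on direction. On this plane $\Sigma\mathbf n=\mathbf n$, and in the polarization basis $(\hat{\mathbf x},\mathbf n\times\hat{\mathbf x})$ the component $H_+$ is real while $H_\times$ is imaginary.

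Restoring the tails, and allowing any polarization basis and time origin, each circular polarization takes the form

$$\tilde h_+\pm i\tilde h_\times=\mathcal A_\pm(\omega)\,e^{i\Psi}+O(\epsilon),\qquad \Psi=\phi_0+\omega t_0+2E\,\omega\ln\omega,\tag{9}$$

with $\mathcal A_\pm$ **real**. The scale inside the logarithm has been absorbed in $t_0$.

Besides the $O(v^5)$ terms, the remainder contains the differences between the $\ln\omega_\ell$, multiplied by $E\omega$ and by a subleading multipole. These multipoles are $O(v)$ in general, so $\epsilon=v^4$. For face-on or equal-mass sources they are $O(v^2)$, so $\epsilon=v^5$. To this accuracy, the impact parameter, mass ratio and spins affect only the amplitude.

### D. Consistency checks

In the exact Newtonian waveform [17], $H^{(1)}_{i\nu}(i\nu e)$ is imaginary and its derivative is real. The diagonal components of the quadrupole are therefore real and the $xy$ component is imaginary, as our symmetry requires. In addition, the saddle-point calculation of Appendix A reproduces Eq. (1), with the values of $\lambda_1$ and $\lambda_2$ given in Ref. [3].

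## III. Mass measurement

### A. General encounters

The periastron advance determines the mass through

$$M=T\,(ks^2/3)^{3/2}\,[1+O(v^2)].\tag{10}$$

We must show that no change of the other parameters can imitate it.

Fix the band, the PSD, and compact ranges of $T>0$, $e>1$ and $t_0$. Exclude a neighbourhood of the blind orientations. Let $h$ and $h'$ be the signals, in one detector, of any two encounters in these ranges. Their mass ratios, spin vectors, orientations and distances are otherwise arbitrary. Let $v$ be the larger periastron speed, and suppose $D\equiv\|h-h'\|\le\rho/2$. Then, for small $v$,

$$\boxed{\ \frac{|M-M'|}{\max(M,M')}\le C\left(\frac{D}{\rho v^2}+v\right)\ }\tag{11}$$

where $C$ denotes constants that depend only on the fixed data.

To derive this, let $\mathcal N$ be the real span of the functions

$$\xi^l e^{m\xi}/r^N,\qquad l=0,1,2,\quad |m|\le N+2,\quad N=N_0+4.$$

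Taking $N_0\geq3$, this space contains $h_0$ and $h_R$. It also contains their first and second derivatives with respect to $(T,e,t_0)$ at fixed $t$. Appendix B proves two facts, valid on any band:

(i) The map $\mu\mapsto h_0$ is one-to-one, and so is its differential.

(ii) The signal $h_\Phi$ does not belong to $\mathcal N$, and its distance from $\mathcal N$ is continuous in $\mu$.

Divide both signals by $\rho$. Since $|B|\le2|A|$, the parameters $\mu$ and $\mu'$ then lie in a compact set on which $A\ne0$. By (i), the map $\mu\mapsto h_0$ has a Lipschitz inverse there. Equation (6) gives

$$|\Delta\mu|\le C(D/\rho+v).\tag{12}$$

Next, expand $h_0'+h_R'$ to second order about the unprimed $(T,e,t_0)$. All the retained terms lie in $\mathcal N$. If $\Pi$ is the projection orthogonal to $\mathcal N$, then

$$\Pi(h-h')=(k-k')\,\Pi h_\Phi+O\big(v^3+v^2|\Delta\mu|+|\Delta\mu|^3\big).$$

By (ii) and compactness, $\|\Pi h_\Phi\|$ has a positive lower bound. Using (12), we find

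$$|k-k'|\le C(D/\rho+v^3).\tag{13}$$

The larger of $k$ and $k'$ is of order $v^2$. Inserting (12) and (13) in (10) therefore proves (11). The same bounds control $\hat L=\sqrt{3/k}$ and the asymptotic speed $s/\hat L$, and hence the impact parameter.

The best test between two equally likely signals fails with probability $\frac12\mathrm{erfc}(D/\sqrt8)$, so they can be confused only if $D=O(1)$. Equation (11) thus gives a mass resolution of order $1/(\rho v^2)$, up to the truncation error $O(v)$. Unlike a Fisher estimate, it also excludes distant solutions with a different mass.

The scaling is optimal when the distance and energy are unknown. Change $M$ slightly, and adjust $a$, $d_L$ and the mass ratio so that $\mu$ and $(m_1-m_2)/\sqrt{Ma}$ stay fixed. The Newtonian and 0.5PN signals are unchanged, and so $D=O(\rho v^2\,|\Delta M|/M)$.

This argument does not evaluate $C$. We now obtain an explicit error from the phase.

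### B. Data pre-processing

Consider an aligned-spin source seen on its mirror plane. Assume a known sky position and two detectors with independent antenna patterns. A fixed linear combination of their outputs then isolates the louder circular polarization. By (9), this data stream is

$$\tilde d=\mathcal A\,e^{i\Psi_\theta}+\tilde n,\qquad \Psi_\theta=\sum_i\theta_iu_i,\tag{14}$$

where $\theta=(\phi_0,t_0,E)$ and $u=(1,\omega,2\omega\ln\omega)$. From now on, $S_n$ and $\rho$ refer to this stream. We treat $\mathcal A$ as an unknown real function, and return to the PN remainder below.

### C. Data analysis

Choose a real template $g(\omega)$, such as Eq. (1), and maximize the matched filter $F(\theta)=(ge^{i\Psi_\theta}|d)$. Define

$$Z_i=\partial_iF=\big(gu_i\,\big|\,\mathrm{Im}[e^{-i\Psi_\theta}\tilde d]\big),\quad G_{ij}=(gu_i|gu_j),\quad K_{ij}=(gu_i|\mathcal Au_j).\tag{15}$$

*Exact confidence regions.* At the true value $\theta_*$, the signal drops out of $Z$ because $\mathcal A$ is real. The noise distribution is unchanged by a phase factor, so $Z(\theta_*)$ is a centered Gaussian with covariance $G$. Hence $Z^TG^{-1}Z$ follows a $\chi^2_3$ distribution at $\theta_*$. Its sublevel sets are confidence regions with exact coverage at every SNR, for every $\mathcal A$, and without any prior. This is a construction of the Anderson-Rubin type [18].

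*A wrong amplitude causes no bias.* Suppose $g\mathcal A\ge0$, with strict inequality on some interval. Without noise,

$$F=\big(g\,\big|\,\mathcal A\cos(\Psi_{\theta_*}-\Psi_\theta)\big).$$

At a global maximum, the phase difference must be a constant multiple of $2\pi$ on that interval. The $u_i$ are linearly independent, so $\theta=\theta_*$, with $\phi_0$ defined modulo $2\pi$.

*Statistical error.* On a compact range of $\theta$, the maximum of $F$ therefore tends to $\theta_*$ as $\rho\to\infty$. Linearizing $Z=0$ gives $\hat\theta-\theta_*=K^{-1}Z(\theta_*)$, with covariance $K^{-1}GK^{-1}$. For $g\propto\mathcal A$, this is the inverse of the Gram matrix $(\mathcal Au_i|\mathcal Au_j)$. The error on the energy is then

$$\boxed{\ \frac1{\sigma_E}=\min_{c_0,c_1}\big\|\mathcal A\,(2\omega\ln\omega-c_0-c_1\omega)\big\|\ }\tag{16}$$

It depends only on the observed spectrum and the PSD.

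*Optimality.* Take two signals with the same $\mathcal A$ and energies differing by $\Delta E$. Choose their $\phi_0$ and $t_0$ using the minimizer in (16). Since $|e^{iw}-1|\le|w|$, their distance is at most $|\Delta E|/\sigma_E$. No method that leaves the amplitude free can therefore improve on (16).

*Adding an amplitude model.* Let $\mathcal A$ depend on $E$ and on any number of other parameters. A variation of the signal is $e^{i\Psi}(\delta\mathcal A+i\mathcal A\,\delta\Psi)$. Its squared norm is

$$\|\delta\mathcal A\|^2+\|\mathcal A\,\delta\Psi\|^2,$$

with no cross term. Minimizing over all other variations at $\delta E=1$ shows that the marginalized Fisher error is at most $\sigma_E$, however degenerate the amplitude parameters are.

*Systematic error.* A small extra signal $\delta h$ adds $(gu_i|\mathrm{Im}[e^{-i\Psi}\delta\tilde h])$ to $Z_i$. For $g\propto\mathcal A$, the Cauchy-Schwarz inequality gives, to first order,

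$$|\delta E|\le\sigma_E\,\|\delta h\|.\tag{17}$$

For the remainder in (9), $\|\delta h\|=O(\rho\epsilon)$, while $\rho\sigma_E=O(T)=O(E/v^3)$. The fractional bias is thus $O(v^2)$ for face-on or equal-mass sources, and $O(v)$ otherwise.

### D. Results

We evaluate (16) for the spectrum (1) and $S_n\propto f^{-\beta}$ with $\beta\ge0$, extending the band to $(0,\infty)$. The case $\beta=4$ is the flat $\psi_4$ PSD used to validate the surrogate in Ref. [3]. Appendix C gives

$$\boxed{\ \sigma_E=\frac{\lambda_2}{2\pi\rho\sqrt{V_\alpha}},\qquad V_\alpha=\alpha(\alpha+1)\,\psi'(\alpha+1)-\alpha\ }\tag{18}$$

where $\alpha=\beta+2$ and $\psi'$ is the trigamma function. For every such slope, $1/3<V_\alpha<1/2$.

For $\beta=4$ we have $V_6=0.449$. In terms of the peak frequency $f_{\rm peak}=1/(2\lambda_2)$,

$$\sigma_E\simeq16\,M_\odot\left(\frac{15\ \rm Hz}{f_{\rm peak}}\right)\left(\frac{100}\rho\right).\tag{19}$$

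A real noise curve can narrow the band and raise this error. Equation (16) should then be used directly.

## IV. Optimal parameters

Both effects take a simple form for $\nu\gg1$, the regime in which Eq. (1) was derived. For a face-on source, keeping the 1PN amplitude and the tail, Appendix A and Eq. (9) give

$$\tilde h_c\simeq\lambda_1\sqrt f\,\big(1+\lambda_4\sqrt f\big)\exp\{-\lambda_2f+i\lambda_3f\ln f\}.\tag{20}$$

We have omitted a constant phase, a time shift, and relative amplitude corrections $O(1/\nu)$ and $O(v^2\ln\nu)$. At their leading PN orders, the parameters are

$$\lambda_1=\frac{8\pi\eta\,(\hat LM)^{5/2}}{e^2d_L},\qquad \lambda_2=2\pi M\hat L^3\,\frac{s-\arctan s}{s^3},$$
$$\lambda_3=4\pi E,\qquad \lambda_4=3\pi\sqrt{M/\hat L}.\tag{21}$$

The first two are those of Ref. [3]. The new ones do not involve the mass ratio.

This set can be inverted in sequence. The parameter $\lambda_3$ gives $E=M[1+O(v^2)]$, and $\lambda_4$ then gives $\hat L$. Next, $\lambda_2$ gives $s$, because

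$$\frac{s-\arctan s}{s^3}=\int_0^1\frac{w^2\,dw}{1+s^2w^2}$$

is strictly decreasing. Finally, $\lambda_1$ gives $\eta/d_L$.

### A. Results: degeneracy study

The family of Ref. [3] has $\eta=1/4$, $E=1.0226M$, $\hat L=0.4583\,\hat b$ and $s=0.1949\,\hat b$. The three parameters $(\lambda_1,\lambda_2,\lambda_3)$ therefore already determine $(M,\hat b,d_L)$. These orbits reach $v\approx0.6$, so the numbers in this subsection are leading-order estimates and not bounds.

Along the degenerate direction, on which $\lambda_1$ and $\lambda_2$ are constant,

$$d\ln\hat b=-\kappa\,d\ln M,\qquad d\ln d_L=\gamma\,d\ln M,$$
$$\kappa=\frac{e^2(s-\arctan s)}{s^3},\qquad \gamma=\frac52-\kappa\Big(\frac52-\frac{2s^2}{e^2}\Big).\tag{22}$$

Table I combines (22) with (18). We hold the orientation fixed and neglect the much smaller errors on $\lambda_1$ and $\lambda_2$.

**Table I.** Errors from the phase alone, for $\beta=4$.

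| $\hat b$ | $\tau/M$ | $\rho\,\sigma_M/M$ | $\rho\,\sigma_{\hat b}$ | $\rho\,\sigma_{d_L}/d_L$ | $\rho$ for 10% in $M$ | $\rho_{\rm prior}$ |
|---|---|---|---|---|---|---|
| 11 | 13.1 | 19 | 121 | 38 | 190 | 100 |
| 13 | 17.4 | 25 | 202 | 52 | 250 | 130 |
| 15 | 21.9 | 32 | 308 | 65 | 320 | 170 |

At $\rho=55$, the error on $\hat b$ is between 2 and 6. This is comparable to the whole prior range $[11,15]$, in line with the poor recovery reported in Ref. [3].

We can also quantify the prior bias seen there. In the variables $(\ln\lambda_1,\ln\lambda_2,M)$, the prior $d_L^2\,dd_L\,dM\,d\hat b$ has density proportional to $d_L^3\,\kappa\,\hat b$. Its logarithmic slope with respect to $M$ is

$$n=3\gamma-1+2\kappa/e^2\approx5.25 .$$

It moves the peak of a Gaussian likelihood by about $n\sigma_M^2/M$, towards larger masses, larger distances and smaller impact parameters. These are the directions found in Ref. [3]. The shift falls below $\sigma_M$ only above $\rho_{\rm prior}=n\,(\rho\,\sigma_M/M)$, which is two to three times the largest SNR used there.

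Those injections had inclination $\iota=0.3$, so they need not lie on the mirror plane. For equal masses and azimuth $\phi$, the leading high-frequency bias follows from Appendices A and C:

$$\delta E\simeq-\frac{\sin2\phi}{V_\alpha}\left[\frac{\alpha M^2\hat L^4\sin^2\iota}{96\,e^2\tau}+\frac{\kappa\tau\tan^2(\iota/2)}{\alpha(\alpha-1)}\right].\tag{23}$$

At $\iota=0.3$ and the worst azimuth, this is 12–15% of $E$. It is below the statistical error at $\rho=55$, but would have to be modeled in a 10% measurement.

## V. Conclusions

We have shown that the mass of a CHE is determined by its signal in the PN regime. For any mass ratio and spins, the periastron advance cannot be imitated by the other parameters, even with one detector and a narrow band. The resulting resolution scales as $1/(\rho v^2)$, which is optimal.

For aligned spins and a line of sight on the mirror plane, the phase gives a second measurement. It needs no orbital model or distance prior, and its error is known in closed form. The two effects extend the pair $(\lambda_1,\lambda_2)$ to four parameters that fix the mass, angular momentum, eccentricity and $\eta/d_L$.

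These results have limits. We have not built a new surrogate or evaluated the constant in (11). The phase measurement scales as $1/(\rho v^3)$, and a faithful amplitude model can do much better. For the strong-field orbit of Ref. [7], Eq. (18) with white noise and the Newtonian $\lambda_2$ gives $\sigma_M/M\approx0.6$, whereas that analysis reports a 90% interval of about $\pm15\%$. We have also not computed the radiation-reaction contribution to the $O(v^2)$ bias, which may be appreciable for the closest encounters.

Existing simulations could measure that bias. For the face-on signal, Eq. (9) predicts $d^2\Psi/d\omega^2=2E/\omega$ for all impact parameters and aligned spins. Since $\tilde\psi_4\propto\omega^2\tilde h$, this can be tested directly on $\psi_4$, without integrating to the strain.

## Appendix A: High-frequency waveforms

Set $t_0=0$ and $\xi=i\vartheta+\sigma$, with $\vartheta=\arctan s$. Equation (3) becomes

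$$i\omega t=-\tau\omega-\nu s(\cosh\sigma-1)+i\nu(\sinh\sigma-\sigma),$$
$$e\zeta=e^2+(s^2-1)\cosh\sigma-2is\sinh\sigma,$$
$$\bar\zeta=e(1-\cosh\sigma),\qquad r=\cosh\sigma-1+is\sinh\sigma.\tag{A1}$$

At the saddle $\sigma=0$, $r$ has a simple zero and $\bar\zeta$ a double zero. There, $\zeta=\zeta_c\equiv2s^2/e$ and $\zeta'/\zeta=-i/s$, where a prime denotes $d/d\xi$.

For $\omega>0$, the Fourier transform of a function $Q(\xi)$ is

$$\mathcal F[Q]=T\int rQ\,e^{i\omega t}d\xi=\frac i\omega\int Q'e^{i\omega t}d\xi.\tag{A2}$$

When $rQ$ is a polynomial in $e^{\pm\xi}$, we move the contour to real $\sigma$. Laplace's method gives $e^{-\tau\omega}\nu^{-1/2}$ times a series in $1/\nu$. In particular,

$$\mathcal F[\zeta^2]\simeq\frac{2\zeta_c^2}{\omega}\sqrt{\frac{2\pi}{s^3\nu}}\,e^{-\tau\omega},\qquad \frac{\mathcal F[\zeta^4]}{\mathcal F[\zeta^2]}\simeq2\zeta_c^2,\qquad \frac{\mathcal F[r^2]}{\mathcal F[\zeta^2]}\simeq-\frac{\kappa}{4\tau\omega}.\tag{A3}$$

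For the last ratio, we average $(r^2)'\simeq-2s^2\sigma+3is\sigma^2$ with the weight $e^{-\nu s\sigma^2/2}(1+i\nu\sigma^3/6)$. This gives $2i/\nu$, to be divided by $(\zeta^2)'=-8is^3/e^2$. The transform of $\bar\zeta^2$ is smaller by a further power of $\nu$. The first formula, multiplied by $\eta Ma^2\omega^2/(2d_L)$, is Eq. (1).

**Periastron advance.** This adds $k\zeta^2\ln(\zeta/\bar\zeta)$ to $\zeta^2$. Its derivative contains the pole $-2k\zeta_c^2/\sigma$, and the contour passes below it. The half residue contributes $2\pi k\zeta_c^2e^{-\tau\omega}/\omega$ to (A2). The rest is at most logarithmically singular, and contributes $O(k\ln\nu)$ relative to (A3). Using $s^3\nu=\omega M\hat L^3$, the relative correction from the pole is

$$k\sqrt{\pi s^3\nu/2}=3\pi\sqrt{Mf/\hat L}=\lambda_4\sqrt f.\tag{A4}$$

**Other 1PN terms.** The corrections to the quadrupole have the forms $|\mathbf v|^2x^ix^j$, $x^ix^j/r$, $r\dot r\,x^iv^j$ and $r^2v^iv^j$ [15]. Here $r\dot r$ is regular, while $v^i$ and $|\mathbf v|^2\propto1+2/r$ have simple poles at $r=0$. The shifts of $e$ in the radius and angle also produce only simple poles.

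The factor $r$ in (A2) cancels all of these poles, leaving relative corrections $v^2(c\nu+c'+\dots)$. Face-on, the current octupole and mass hexadecapole contribute $\omega\mathcal F[\zeta^2]$ and $\omega^2\mathcal F[r^2\zeta^2]$, which have the same form. None of these terms contains $\sqrt\nu$. Together with the real tail factor, they only renormalize $\lambda_1$ and $\lambda_2$ to the accuracy of (20).

**Inclined sources.** The dominant circular polarization of the quadrupole is proportional to the transform of

$$\big[\cos^2(\iota/2)\,e^{i\phi}\zeta-\sin^2(\iota/2)\,e^{-i\phi}\bar\zeta\big]^2.$$

By (A3), the cross term is a relative correction $\kappa\tan^2(\iota/2)\,e^{-2i\phi}/(2\tau\omega)$.

The hexadecapole is $\eta M(1-3\eta)a^4x^{\langle ijkl\rangle}$, and $\mathbf n\cdot\mathbf x\simeq\frac12\zeta\sin\iota\,e^{i\phi}$ near the saddle. For $\eta=1/4$, Eqs. (7) and (A3) give the relative correction $-(\omega a\zeta_c)^2\sin^2\iota\,e^{2i\phi}/96$. Since $a\zeta_c=2M\hat L^2/e$, the phase error is

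$$\delta\Psi\simeq-\sin2\phi\left[\frac{\omega^2M^2\hat L^4\sin^2\iota}{24e^2}+\frac{\kappa\tan^2(\iota/2)}{2\tau\omega}\right].\tag{A5}$$

## Appendix B: Details on identifiability

Consider any linear combination of the signals $h_0$, $h_\Phi$ and elements of $\mathcal N$. In each term, move the Fourier contour to $\mathrm{Im}\,\xi=\vartheta/2$. The integral then converges for $\omega$ in a sector around the positive axis, so the transform is analytic there.

If the transform vanishes on a band, it vanishes for all $\omega>0$, and by reality for all $\omega\ne0$. The signal is then a polynomial in $t$. Equality on a band therefore means equality in the time domain up to a polynomial.

**Fact (i), the map.** By (A3), $\tilde h_0$ is asymptotic to a nonzero multiple of $\omega^{1/2}e^{-\tau\omega+i\omega t_0}$. This fixes $\tau$ and $t_0$, and we set $t_0=0$.

Write $P=\sum_{m=-2}^2P_me^{m\xi}$. As $t\to+\infty$,

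$$\tfrac12eT\exp(\xi)=t+T\ln t+\text{const}+T^2\,\frac{\ln t}t+O(1/t).$$

If $P_2\ne0$, the ratio of the coefficients of $\ln^2t$ and $t\ln t$ in $P$ is $T/2$. If $P_2=0$ and $P_1\neq0$, there is no $t\ln t$ term, and the ratio of the coefficients of $(\ln t)/t$ and $\ln t$ is $T$. If both vanish, we use $t\to-\infty$ instead. Adding a polynomial changes none of these coefficients. Thus $T$ is fixed, and $\tau/T=s-\arctan s$ fixes $e$.

The only conic containing the orbit is $y^2=s^2[(e-x)^2-1]$, which has a linear term. Hence no nonzero quadratic form in $(x,y)$ is constant on the orbit. Nor can such a form be a nonconstant polynomial in $t$, since it is periodic under $\xi\to\xi+2\pi i$. This fixes $A$ and $B$.

**Fact (i), the differential.** At fixed $t$,

$$\delta P=-\dot P\,\big[\delta t_0+\delta T\,(e\sinh\xi-\xi)+T\,\delta e\sinh\xi\big]+Q,$$

where $Q$ is a polynomial in $e^{\pm\xi}$. The function $\dot P=P'/(Tr)$ has a pole at $\xi=i\vartheta$, because $P'=2A\zeta\zeta'\ne0$ there.

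Suppose that $\delta P$ is a polynomial in $t$. Regard both sides as polynomials in $\xi$ with coefficients rational in $e^\xi$. The degree is at most one, and the linear terms show that $\delta T\,\dot P$ is constant. Hence $\delta T=0$ and $\delta P$ is constant.

Cancelling the pole requires $\delta t_0+iT\,\delta e\,s/e=0$. Both variations are real, so $\delta t_0=\delta e=0$. The conic argument then gives $\delta A=\delta B=0$.

**Fact (ii).** Polynomials in $t$ and elements of $\mathcal N$ are meromorphic in $\xi$. So is $h_\Phi-\Phi\ddot W$, since $\dot\Phi\propto1/r^2$. Moreover, $\ddot W\not\equiv0$, because $W$ is a nonzero quadratic form.

If $h_\Phi$ agreed on a band with an element of $\mathcal N$, then $\Phi$ would be meromorphic. But $\Phi=\frac i2\ln(\zeta/\bar\zeta)$ has a logarithmic branch point at $\xi=i\vartheta$, which is a contradiction.

Finally, the generators of $\mathcal N$ are linearly independent functions of time. The polynomials in their span are exactly those of degree at most two. The dimension of $\mathcal N$ on the band is therefore constant, and $\Pi$ depends continuously on the parameters.

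## Appendix C: Noise integrals

Let $w=2\tau\omega$. For the spectrum (1), the normalized weight $\mathcal A^2/S_n$ is the gamma density $w^{\alpha-1}e^{-w}/\Gamma(\alpha)$. Up to terms linear in $w$, we have $2\omega\ln\omega=Y/\tau$, where

$$Y=w\,[\ln w-\psi(\alpha+1)]$$

and $\psi$ is the digamma function. Differentiating the moments $\langle w^q\rangle=\Gamma(\alpha+q)/\Gamma(\alpha)$ with respect to $q$ gives

$$\langle Y\rangle=0,\qquad \langle wY\rangle=\alpha,\qquad \langle Y^2\rangle=\alpha(\alpha+1)\psi'(\alpha+1).$$

The variance of $w$ is $\alpha$. The part of $Y$ orthogonal to $1$ and $w$ is thus $Y_\perp=Y-(w-\alpha)$, and $\langle Y_\perp^2\rangle=V_\alpha$. This proves (18).

The standard inequalities

$$\frac1z+\frac1{2z^2}<\psi'(z)<\frac1z+\frac1{2z^2}+\frac1{6z^3}$$

give $\alpha/(2\alpha+2)<V_\alpha<1/2$. The lower bound is at least $1/3$ for $\alpha\ge2$.

A phase error $\delta\Psi$ shifts the estimate by $\delta E=\tau\langle Y_\perp\delta\Psi\rangle/V_\alpha$. The same moments give $\langle w^2Y_\perp\rangle=\alpha$ and $\langle Y_\perp/w\rangle=1/[\alpha(\alpha-1)]$. Inserting (A5) yields (23).

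## References

[1] G. Morrás, J. García-Bellido and S. Nesseris, Phys. Dark Univ. **35**, 100932 (2022).

[2] S. Bini *et al.*, Phys. Rev. D **109**, 042009 (2024).

[3] J. Fontbuté *et al.*, Phys. Rev. D **111**, 044024 (2025), arXiv:2409.16742.

[4] N. Loutrel, arXiv:2003.13673.

[5] N. Loutrel, N. Yunes and F. Pretorius, arXiv:1404.0092.

[6] C. P. L. Berry and J. R. Gair, arXiv:1210.2778.

[7] C. Henshaw, J. Lange, P. Lott, R. O'Shaughnessy and L. Cadonati, arXiv:2507.01156.

[8] J. Lange *et al.*, arXiv:2605.21640.

[9] L. Blanchet and G. Schäfer, Class. Quantum Grav. **10**, 2699 (1993).

[10] L. Blanchet and B. S. Sathyaprakash, Class. Quantum Grav. **11**, 2807 (1994); Phys. Rev. Lett. **74**, 1067 (1995).

[11] K. M. Watson, Phys. Rev. **95**, 228 (1954).

[12] C.-H. Chang, C.-H. Shen and Z. Zhou, arXiv:2604.14112.

[13] D. Bini, T. Damour and A. Geralico, Phys. Rev. D **108**, 124052 (2023).

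[14] T. Damour and N. Deruelle, Ann. Inst. Henri Poincaré Phys. Théor. **43**, 107 (1985).

[15] L. Blanchet, Living Rev. Relativ. **17**, 2 (2014).

[16] L. E. Kidder, Phys. Rev. D **52**, 821 (1995).

[17] J. García-Bellido and S. Nesseris, Phys. Dark Univ. **21**, 61 (2018).

[18] T. W. Anderson and H. Rubin, Ann. Math. Stat. **20**, 46 (1949).
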